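# A triangular minor for chemical reaction systems with toric steady states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pérez Millán, Dickenstein, Shiu, and Conradi gave linear algebra conditions under which a mass-action system has a binomial steady state ideal and a monomial parametrization of its positive steady states. They verified these conditions for sequential distributive $n$-site phosphorylation, with a kernel basis made of explicit determinants. We give a short, self-contained proof of both results. The general criterion takes a few lines. The phosphorylation theorem, including its assertions about determinants, follows from two observations: four reaction vectors at each site sum to zero, and one submatrix of the rate matrix is triangular. No conservation law, row elimination, or auxiliary network is used.

## 1. Introduction

The steady states of a mass-action model are the zeros of a polynomial system whose coefficients are rarely known. One therefore wants descriptions of them that hold for all values of the rate constants. Such descriptions are especially simple when the steady state equations generate a binomial ideal, because binomial equations in positive unknowns become linear after taking logarithms.

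Pérez Millán, Dickenstein, Shiu, and Conradi [6] developed this idea under the name *toric steady states*. Their general criterion asks that the kernel of the coefficient matrix have a basis with disjoint supports [6, Theorems 3.3, 3.8, and 3.19]. Their theorem on the $n$-site phosphorylation system [6, Theorem 4.3] supplies such a basis for every $n$ and all rate constants, expresses its entries as minors of one sign, and parametrizes the positive steady states by those minors. Most of the difficulty lies in this last theorem. Its proof uses two inductions on $n$ for the nonzero minors and a case analysis for the vanishing ones.

The steady states of this network have been studied by several other methods. Wang and Sontag [10] had already reduced the equations to binomials by a recursive elimination, and Rahkooy and Sturm [7] used a similar reduction to reprove binomiality of the ideal. Johnston [4] obtained the partition of the kernel by network translation. Holstein, Flockerzi, and Conradi [3] computed the kernel of the stoichiometric matrix by block back-substitution. The network also falls under the general theories of [5, 8, 9].

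Our proof is a dimension count. The cycle of reactions at each site gives one kernel vector. The principal determinant $D$ of [6] is that of a matrix which is triangular once its rows and columns are reordered, and this shows that no kernel vector has been missed. Cramer's rule, which in [6] computes the kernel from the minors, then computes the minors from the kernel. The ordering of species that we use appears in [3], and the cycles appear in [3, 4].

Section 2 fixes notation. Section 3 proves the general criterion (Theorem 3.4) by a condensed form of the argument in [6]. Section 4 proves the phosphorylation theorem (Theorem 4.1) and ends with a comparison with earlier proofs. Two details in the statement of [6, Theorem 4.3] need correction, as explained in Remark 4.2.

## 2. Chemical reaction network theory

### 2.1. Chemical reaction systems

A *reaction network* on $N$ species is a directed graph whose vertices, the *complexes*, are vectors $y_1,\dots,y_m\in\mathbb Z_{\ge0}^N$. Each edge, or *reaction*, $p\to q$ has a rate constant $\kappa_{pq}>0$. We identify each species with the corresponding unit vector of $\mathbb R^N$. Mass-action kinetics gives the system

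$$
\dot x=\Sigma\,\Psi(x),\qquad \Psi(x)=(x^{y_1},\dots,x^{y_m})^t,
$$

where the *rate matrix* $\Sigma\in\mathbb R^{N\times m}$ has $p$-th column

$$
\sum_{q:\ p\to q}\kappa_{pq}\,(y_q-y_p). \tag{2.1}
$$

### 2.2. Steady states

**Definition 2.1** ([6]). The entries of $\Sigma\Psi(x)$ generate the *steady state ideal* in $\mathbb R[x_1,\dots,x_N]$, and its real zeros are the *steady states*. The system has *toric steady states* if this ideal has a real zero and can be generated by polynomials with at most two terms.

## 3. Sufficient conditions for toric steady states

In this section $\Sigma$ may be any real matrix with $m$ columns, so that $\Sigma\Psi(x)=0$ is an arbitrary polynomial system. The following are Conditions 3.1, 3.4, and 3.6 of [6].

**Condition 3.1.** The space $\ker\Sigma$ has a basis $b^1,\dots,b^h$ whose supports $I_1,\dots,I_h$ partition $\{1,\dots,m\}$.

Given such a basis, put $b=b^1+\dots+b^h$, a vector with no zero entry. Write $p\sim q$ when $p$ and $q$ lie in the same block $I_j$.

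**Condition 3.2.** We have $b_p/b_q>0$ whenever $p\sim q$.

**Condition 3.3.** Condition 3.2 holds, and the linear system

$$
(y_p-y_q)\cdot z=\ln(b_p/b_q)\qquad(p\sim q) \tag{3.1}
$$

has a solution $z\in\mathbb R^N$.

Solvability of (3.1) means that every linear relation among the vectors $y_p-y_q$ also holds among the right-hand sides. This is the form $\Theta_\kappa U=0$ used in [6]. The next statement comprises [6, Theorems 3.3, 3.8, and 3.11].

**Theorem 3.4.** *Assume Condition 3.1.*

*(a) The entries of $\Sigma\Psi(x)$ generate the same ideal as the binomials $b_px^{y_q}-b_qx^{y_p}$ with $p\sim q$.*

*(b) There is a positive zero if and only if Conditions 3.2 and 3.3 hold.*

*(c) Let $\tilde x$ be a positive zero. Let $A\in\mathbb Z^{w\times N}$ have rank $w$, columns $A_1,\dots,A_N$, and kernel spanned by the $y_p-y_q$ with $p\sim q$. Then a positive $x$ is a zero if and only if $\ln x-\ln\tilde x\in\operatorname{im}A^t$, and*

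$$
t\mapsto(\tilde x_1t^{A_1},\dots,\tilde x_Nt^{A_N})
$$

*is a bijection from $\mathbb R_{>0}^w$ onto the set of positive zeros, which has dimension $w$.*

*Proof.* By Condition 3.1,

$$
\Sigma v=0\iff b_pv_q=b_qv_p\ \text{ for all }p\sim q .
$$

Two families of linear forms with the same zero set have the same linear span. Substituting $v=\Psi(x)$ gives (a).

Thus a positive $x$ is a zero exactly when $x^{y_p-y_q}=b_p/b_q$ for all $p\sim q$, that is, when Condition 3.2 holds and $\ln x$ solves (3.1). This gives (b).

The solution set of (3.1) is $\ln\tilde x+(\ker A)^\perp=\ln\tilde x+\operatorname{im}A^t$. Each of its points equals $\ln\tilde x+A^t\ln t$ for exactly one $t\in\mathbb R^w_{>0}$. Exponentiating gives (c). ∎

The more general criterion of [6, Theorems 3.19 and 3.20] follows at once.

**Corollary 3.5.** *Enlarge the steady state equations of a chemical reaction system by finitely many monomial multiples of them. If the enlarged system satisfies Condition 3.1, then the steady state ideal is binomial. In this case, positive steady states exist if and only if the enlarged system satisfies Conditions 3.2 and 3.3, and they then have a monomial parametrization.*

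*Proof.* The enlargement does not change the ideal. Apply Theorem 3.4 to the enlarged system. ∎

A characterization of kernel bases with disjoint supports in terms of row echelon forms is given in [1].

## 4. Toric steady states of the $n$-site phosphorylation system

### 4.1. The network

For each site $j=1,\dots,n$, the network has the six reactions

$$
S_{j-1}+E\ \underset{k_{\rm off}}{\overset{k_{\rm on}}{\rightleftarrows}}\ ES_{j-1}\ \xrightarrow{k_{\rm cat}}\ S_j+E,
\qquad
S_j+F\ \underset{l_{\rm off}}{\overset{l_{\rm on}}{\rightleftarrows}}\ FS_j\ \xrightarrow{l_{\rm cat}}\ S_{j-1}+F .
$$

The $6n$ rate constants are arbitrary positive numbers. Those of site $j$ carry the index $j-1$, as in $k_{{\rm on}_{j-1}}$, which we omit when $j$ is fixed. The concentrations of the species $S_i$, $ES_i$, $FS_i$, $E$, $F$ form the vector

$$
x=(s_0,\dots,s_n,\ c_0,\dots,c_{n-1},\ d_1,\dots,d_n,\ e,f).
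$$

We number the $4n+2$ complexes as in [6]. For $1\le j\le n$, the complexes $S_{j-1}+E$, $ES_{j-1}$, $S_j+F$, $FS_j$ receive, in this order, the numbers in

$$
I_j=\{\,j,\ n+j+1,\ 2n+j+2,\ 3n+j+2\,\}.
$$

The remaining complexes $S_n+E$ and $S_0+F$ form the blocks $I_{n+1}=\{n+1\}$ and $I_{n+2}=\{2n+2\}$. We write $\Sigma_n$ for the rate matrix.

### 4.2. Results

Let $\Sigma_n''$ be the $3n\times3n$ submatrix of $\Sigma_n$ with

- rows $S_1,\dots,S_n,\ ES_0,\dots,ES_{n-1},\ FS_1,\dots,FS_n$, and
- columns $S_0+E,\dots,S_{n-1}+E,\ ES_0,\dots,ES_{n-1},\ S_1+F,\dots,S_n+F$.

Put $D=\det\Sigma_n''$. Let $C_j$ be the column of $\Sigma_n$ for the complex $FS_j$, restricted to the same rows. When $\ell$ is one of the first three elements of $I_j$, let $D_\ell$ be the negative of the determinant of $\Sigma''_n$ with $C_j$ in place of the column of complex $\ell$.

For $1\le j\le n$, let $b^j\in\mathbb R^{4n+2}$ vanish outside $I_j$ and have entries

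$$
(D_j,\ D_{n+j+1},\ D_{2n+j+2},\ D)
$$

on $I_j$. Let $b^{n+1}$ and $b^{n+2}$ be the standard unit vectors supported on $I_{n+1}$ and $I_{n+2}$.

**Theorem 4.1** ([6, Theorem 4.3]). *The following hold for every $n\ge1$ and all positive rate constants.*

*(a) The determinant $D$ and all the $D_\ell$ are nonzero, with sign $(-1)^n$, and $b^1,\dots,b^{n+2}$ is a basis of $\ker\Sigma_n$.*

*(b) Put $\rho_0=1$ and $\rho_j=\prod_{i=1}^jD_{2n+i+2}/D_i$. Define $\chi:\mathbb R^3\to\mathbb R^{3n+3}$ by $s_0=t_3$, $e=t_1t_2$, $f=t_2$, and, for $1\le j\le n$,*

$$
s_j=\rho_j\,t_1^jt_3,\qquad
c_{j-1}=\frac{D_{n+j+1}}{D_j}\,\rho_{j-1}\,t_1^jt_2t_3,\qquad
d_j=\frac{D}{D_j}\,\rho_{j-1}\,t_1^jt_2t_3 . \tag{4.1}
$$

*Every $\chi(t)$ is a steady state, and every steady state with $f\ne0$ equals $\chi(e/f,f,s_0)$. In particular, $\chi$ maps $\mathbb R^3_{>0}$ bijectively onto the positive steady state locus, this locus has dimension $3$, and $\tilde x=\chi(1,1,1)$ is a positive steady state.*

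*(c) The system satisfies Conditions 3.1, 3.2, and 3.3 with the partition $I_1,\dots,I_{n+2}$ and the basis in (a). It has toric steady states.*

**Remark 4.2.** We depart from the statement in the arXiv version of [6] in two places where it cannot be read literally.

First, the coefficient of $c_{n-1}$ is printed there as $\frac{D_{n+2}}{D_1}\cdots\frac{D_{2n+1}}{D_n}$. For $n=2$, with all rate constants and all $t_i$ equal to $1$, this gives $s_1=e=1$ and $c_1=1/4$. Then $\dot c_1=s_1e-2c_1\neq0$. Formula (4.1) corrects the misprint and agrees with [6, Example 3.13].

Second, the dimension statement must refer to positive steady states, which are the declared object of study in [6]. The full real locus also contains the $(n+1)$-dimensional space on which $e$, $f$, and all $c_i$ and $d_i$ vanish.

### 4.3. Proof of Theorem 4.1

Fix a site $j$. Its two binding reactions and two catalytic reactions have the reaction vectors

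$$
\begin{aligned}
u_1&=ES_{j-1}-S_{j-1}-E, &\qquad u_2&=S_j+E-ES_{j-1},\\
u_3&=FS_j-S_j-F, &\qquad u_4&=S_{j-1}+F-FS_j,
\end{aligned}
$$

whose sum is zero. By (2.1), the four columns of $\Sigma_n$ indexed by $I_j$ are

$$
k_{\rm on}u_1,\qquad k_{\rm cat}u_2-k_{\rm off}u_1,\qquad l_{\rm on}u_3,\qquad l_{\rm cat}u_4-l_{\rm off}u_3. \tag{4.2}
$$

Both lemmas below are read off from this list.

**Lemma 4.3.** *The vector $\beta^j$ that vanishes outside $I_j$ and has entries*

$$
\left(\frac{k_{\rm off}+k_{\rm cat}}{k_{\rm on}k_{\rm cat}},\ \ \frac1{k_{\rm cat}},\ \ \frac{l_{\rm off}+l_{\rm cat}}{l_{\rm on}l_{\rm cat}},\ \ \frac1{l_{\rm cat}}\right)
$$

*on $I_j$ lies in $\ker\Sigma_n$.*

*Proof.* With these weights, the first two columns in (4.2) sum to $u_1+u_2$, and the last two sum to $u_3+u_4$. ∎

**Lemma 4.4.** *We have $D=(-1)^n\prod_{i=0}^{n-1}k_{{\rm on}_i}k_{{\rm cat}_i}l_{{\rm on}_i}$.*

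*Proof.* Reorder $\Sigma_n''$ site by site: for $j=1,\dots,n$, list the rows $ES_{j-1},\,S_j,\,FS_j$ and the columns $S_{j-1}+E,\ ES_{j-1},\ S_j+F$. Among these rows, the last nonzero entries of $u_1,u_2,u_3$ lie in $ES_{j-1},S_j,FS_j$ respectively, and each equals $1$. By (4.2), the reordered matrix is upper triangular, with diagonal entries $k_{\rm on},k_{\rm cat},l_{\rm on}$ at site $j$. The row and column permutations differ by the $n$ transpositions $S_j\leftrightarrow ES_{j-1}$, which accounts for the sign. ∎

*Proof of Theorem 4.1.* (a) Since $D\neq0$, we have

$$
\dim\ker\Sigma_n\le(4n+2)-3n=n+2 .
$$

No reaction starts at $S_n+E$ or $S_0+F$, so $b^{n+1}$ and $b^{n+2}$ lie in the kernel. Together with $\beta^1,\dots,\beta^n$, they are $n+2$ nonzero kernel vectors with disjoint supports, and hence a basis.

The kernel vector $l_{\rm cat}\beta^j$ has entry $1$ at $FS_j$. Its restriction $v$ to the columns of $\Sigma_n''$ therefore solves $\Sigma_n''v=-C_j$. Cramer's rule gives $v_\ell=D_\ell/D$ for the first three elements $\ell$ of $I_j$. In other words,

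$$
b^j=D\,l_{\rm cat}\,\beta^j. \tag{4.3}
$$

Since $\beta^j$ is positive on $I_j$ and $D$ has sign $(-1)^n$, this proves (a).

(b) By (a), a point $x$ satisfies $\Psi(x)\in\ker\Sigma_n$ if and only if

$$
(s_{j-1}e,\ c_{j-1},\ s_jf,\ d_j)=\frac{s_{j-1}e}{D_j}\,(D_j,\ D_{n+j+1},\ D_{2n+j+2},\ D)\qquad(1\le j\le n). \tag{4.4}
$$

At $x=\chi(t)$ we have $s_{j-1}e=\rho_{j-1}t_1^jt_2t_3$, so (4.4) holds. Conversely, suppose that (4.4) holds and $f\ne0$, and put $t=(e/f,f,s_0)$. The third coordinate says that $s_j=(D_{2n+j+2}/D_j)\,t_1s_{j-1}$, so $s_j=\rho_jt_1^jt_3$. The second and fourth coordinates then give the rest of (4.1).

All coefficients in (4.1) are positive by (a). Hence $\chi$ and $x\mapsto(e/f,f,s_0)$ are mutually inverse smooth maps between $\mathbb R^3_{>0}$ and the positive steady state locus.

(c) Part (a) gives Conditions 3.1 and 3.2, and part (b) gives a positive steady state. By Theorem 3.4, Condition 3.3 holds and the steady state ideal is binomial. ∎

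**Example 4.5** (2-site system). For $n=2$, the reordered matrix of Lemma 4.4 is

$$
\begin{pmatrix}
k_{{\rm on}_0}&-k_{{\rm off}_0}-k_{{\rm cat}_0}&0&0&0&0\\
0&k_{{\rm cat}_0}&-l_{{\rm on}_0}&-k_{{\rm on}_1}&k_{{\rm off}_1}&0\\
0&0&l_{{\rm on}_0}&0&0&0\\
0&0&0&k_{{\rm on}_1}&-k_{{\rm off}_1}-k_{{\rm cat}_1}&0\\
0&0&0&0&k_{{\rm cat}_1}&-l_{{\rm on}_1}\\
0&0&0&0&0&l_{{\rm on}_1}
\end{pmatrix}.
$$

Equation (4.3) recovers the vectors displayed in [6, Example 3.13]. For instance,

$$
D_1=(k_{{\rm off}_0}+k_{{\rm cat}_0})\,l_{{\rm on}_0}l_{{\rm cat}_0}\,k_{{\rm on}_1}k_{{\rm cat}_1}l_{{\rm on}_1}.
$$

### 4.4. Connection to related proofs

*Determinants.* In [6, Proposition 4.4], one induction shows that $D\ne0$ by splitting off a $3\times3$ block, a step that Lemma 4.4 refines. Three more determinant evaluations and a second induction give the signs of the $D_\ell$. The case analysis of [6, Lemma 4.5] then shows that the other minors in Cramer's rule vanish. Here one triangular determinant is evaluated, the signs follow from (4.3), and the vanishing minors are never needed.

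*Elimination.* The most elementary earlier route that we know is that of [10, Section 3] and [7, Section 3.1]. One writes out the differential equations and discards three of them by the conservation laws. Each six-term substrate equation is then reduced to a binomial, using two other equations and the result of the preceding step. This is also short, and the parametrization (4.1) is that of Wang and Sontag in different notation. Those papers do not treat the determinantal basis, so Theorem 4.1(a) would require a further argument after the elimination. In the proof above, the nonvanishing of $D$, which has to be shown in any case, replaces the conservation laws and the elimination altogether.

*Network structure.* The argument closest to ours is [3, Lemma 3.6]. It orders the species site by site, puts the stoichiometric matrix in block echelon form, computes the kernels of its $3\times6$ blocks, and back-substitutes. The relation $u_1+u_2+u_3+u_4=0$ is one of the resulting generators; see also [2] for the decomposition of the network into independent subnetworks. Johnston [4] identifies the blocks of the partition with the linkage classes of a translated network and obtains the coefficients from spanning trees, using the theory of translations and two deficiency computations. By working with the square submatrix $\Sigma''_n$ of the rate matrix itself, we need neither the back-substitution nor the translated network, and the same step gives the determinants in the statement.
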